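\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
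\newtheorem*{conjT}{Conjecture T}
\newtheorem*{conjM}{Conjecture M$_{\mathrm{an}}$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Fibrations and Tate's conjecture: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hindry, Pacheco and Wazir related Tate's conjecture for divisors, on the total
space and on the base of a fibration, to a Nagao-type formula for the generic
fibre. We give a short proof of their theorem. Its geometric part is read off
from the tower formed by the ground field and the two function fields. No
intersection theory, Shioda--Tate decomposition of Galois modules or Artin
$L$-function is needed, and the fibration need not be flat.
\par\bigskip
\noindent\textsc{R\'esum\'e.}
On donne une preuve courte du th\'eor\`eme de Hindry, Pacheco et Wazir qui relie
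la conjecture de Tate \`a une formule de type Nagao. La partie g\'eom\'etrique
se lit sur la tour des corps de fonctions, sans hypoth\`ese de platitude.
\end{abstract}

\maketitle

\section{Introduction and discussion}

Call a variety \emph{nice} if it is smooth, projective and geometrically
connected. Let $k$ be a number field. In this note a \emph{fibration} is any
$k$-morphism $f:\cX\to\cY$ of nice varieties whose generic fibre $X$ is
geometrically irreducible. Then $X$ is a nice variety over $K:=k(\cY)$. Put
$n:=\dim\cX$, $m:=\dim\cY$ and $d:=n-m$.

For a nice variety $Z$ over a field $F$ of characteristic zero, $P_Z$ is its
Picard variety and $\NS(Z/F)$ is the group of Galois invariants in
$\NS(Z_{\ov F})$. The groups $\Div(Z)$ and $\Pic(Z)$ are those of the
$F$-scheme $Z$ itself, without extension of scalars. Let $(\tau,B)$ be the
$K/k$-trace of $P_X$. Thus $B$ is an abelian variety over $k$, the homomorphism
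$\tau:B_K\to P_X$ has finite kernel, and composition with $\tau$ gives
\begin{equation}\label{trace}
\Hom_k(A,B)\cong\Hom_K(A_K,P_X)
\end{equation}
for every abelian variety $A/k$ (see \cite[\S6]{Co}). All the ranks below are
finite, by the theorems of Mordell--Weil, N\'eron--Severi and Lang--N\'eron.
We set
\[
r_Z:=\rk\NS(Z/k)\quad(Z=\cX,\cY),\qquad
r_f:=\rk\frac{P_X(K)}{\tau B(k)}+\rk\NS(X/K).
\]

The local invariants are those of \cite{HPW}. Fix a prime $\ell$ and an
embedding $\ov{\Q}_\ell\subset\C$. Cohomology means geometric $\ell$-adic
cohomology, and Frobenius means geometric Frobenius. A prime $\p$ of $k$ has
residue field $\F_\p$, with $q_\p$ elements. As in \cite{HPW}, sums and products
over $\p$ omit a finite set $R$ of primes, which may be enlarged at will.

Write $a_\p(Z)$ and $b_\p(Z)$ for the traces of the Frobenius $F_\p$ on $H^1(Z)$
and $H^2(Z)$. Here $Z$ is either a nice $k$-variety or a projective
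$\F_\p$-scheme. By smooth proper base change, the traces do not change on
passing to a good reduction. Let $\cX_y$ be the fibre of the reduction of $f$
above $y\in\cY(\F_\p)$. The average traces, taken over all fibres including the
singular ones, are
\[
\fA_\p:=q_\p^{-m}\sum_{y\in\cY(\F_\p)}a_\p(\cX_y),\qquad
\fB_\p:=q_\p^{-m}\sum_{y\in\cY(\F_\p)}b_\p(\cX_y).
\]
With $\fA_\p^*:=\fA_\p-a_\p(B)$, form the series
\[
T_Z(s):=\sum_\p\frac{b_\p(Z)}{q_\p}\,\frac{\log q_\p}{q_\p^s},\qquad
M_f(s):=\sum_\p\Bigl(-\fA_\p^*+\frac{\fB_\p}{q_\p}\Bigr)\frac{\log q_\p}{q_\p^s}.
\]
We shall see that they converge absolutely for $\Re(s)>1$. Finally let
\[
L_2(Z/k,s):=\prod_\p\det\bigl(1-q_\p^{-s}F_\p\mid H^2(Z)\bigr)^{-1}.
\]
The eigenvalues of $F_\p$ on $H^2(Z)$ have modulus $q_\p$, so $T_Z(s)$ differs
from $-(L_2'/L_2)(Z/k,s+1)$ by a function holomorphic for $\Re(s)>1/2$. This
accounts for the two forms of the first conjecture.

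\begin{conjT}[Tate \cite{Ta}]
The order of the pole of $L_2(Z/k,s)$ at $s=2$ is $r_Z$. That is, $T_Z(s)$ has
residue $r_Z$ at $s=1$.
\end{conjT}

\begin{conjM}[Hindry--Pacheco--Wazir \cite{HPW}]
The series $M_f(s)$ has residue $r_f$ at $s=1$.
\end{conjM}

\begin{remark}\label{conv}
The phrase ``$g$ has residue $r$ at $s=1$'' can mean that $g(s)-r/(s-1)$
continues holomorphically to $s=1$. It can also be given the weaker meaning
that $(s-1)g(s)\to r$ as $s\to1$ from the right, as in
\cite[Remarques 1.1(2) and 1.4(2)]{HPW}. Either meaning may be adopted
throughout. See also Remark~\ref{prod}.
\end{remark}

The result to be proved is \cite[Th\'eor\`eme 1.2]{HPW}, where $f$ is also
assumed flat. It follows from an unconditional statement, Theorem~\ref{res}
below, which contains \cite[Th\'eor\`eme 4.1]{HPW}.

\begin{theorem}\label{main}
Let $f:\cX\to\cY$ be a fibration over a number field $k$. If two of the
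following hold, then all three do:
\begin{enumerate}
\item Conjecture T for $\cX/k$;
\item Conjecture T for $\cY/k$;
\item Conjecture M$_{\mathrm{an}}$ for $f$.
\end{enumerate}
\end{theorem}

The idea is to use the tower $k\subset K\subset E$, where $E:=k(\cX)=K(X)$. For
any commutative algebraic group $G$ over $k$, the sequence
\begin{equation}\label{tower}
0\longrightarrow G(K)/G(k)\longrightarrow G(E)/G(k)
\longrightarrow G(E)/G(K)\longrightarrow0
\end{equation}
is trivially exact. Its three terms belong to the base, the total space and the
generic fibre. When $G$ is an abelian variety, \eqref{tower} shows that $P_\cX$
is isogenous to $P_\cY\times B$. When $G=\Gm$, it compares the ranks of the
three Picard groups. The theorem needs no other geometry.

\begin{remark}
Nagao \cite{Na} proposed the original formula for elliptic surfaces, and Rosen
and Silverman \cite{RS} derived its analytic form from Conjecture T. Their
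method was extended in \cite{Wa}, \cite{HP} and \cite{HPW}. The proof in
\cite{HPW} starts from the semi-negativity of an intersection pairing on vertical
divisors. From this it derives an exact sequence of Picard varieties, following
\cite{HP}, and a Shioda--Tate decomposition of the Galois module
$\NS(\cX_{\ov k})\otimes\Q$. It then computes the trace of Frobenius on the
module of fibre components and applies the Artin--Brauer theorem. These steps are
replaced here by the two uses of \eqref{tower} and by the zeta functions of number
fields. We keep from these papers the idea of counting points fibre by fibre.
\end{remark}

\begin{remark}
The closest other arguments are those of Tate and Kahn. Tate \cite{Ta} compared
the orders of the zeta functions of the total space and the base of a smooth
family, assuming meromorphic continuation. Details are given by Ertl, Keller and
Qin \cite[\S1]{EKQ}. We borrow his device of deleting prime divisors, each of
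which counts once in a rank and once in the order of a pole. Our
Lemma~\ref{pnt} is a form of the result of Serre \cite{Se} used there. Tate's
comparison does not separate the contributions of $P_\cX$, $P_\cY$ and $B$ from
the rest, and for that one needs the isogeny.

Kahn \cite{Ka} obtained Shioda--Tate formulas without an intersection pairing.
He passes to an algebraically closed ground field and restricts algebraically
trivial classes to the generic fibre. He shows that they fill up the trace
because the quotient is both divisible and finitely generated. Our proof of the
isogeny is a count of ranks over $k$. It constructs no map between the three
abelian varieties, so there is no kernel or image to identify, and it needs
neither base change for the trace nor the N\'eron--Severi theorem.

The relation between the Albanese varieties in a fibration goes back to Chow
(see \cite{Ch} and \cite[Chapter VIII]{La}), and Lemma~\ref{basic} is classical.
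What this note offers is a shorter route to known statements.
\end{remark}

The two applications of \eqref{tower} are in \S2, and the point count is in
\S3. Theorems~\ref{res} and~\ref{main} are proved in \S4. Two examples make up
\S5.

\section{Geometric tools}

We first recall two standard facts about a single variety. The dual of an
abelian variety $A$ is written $\hat A$.

\begin{lemma}\label{basic}
Let $Z$ be a nice variety and $A$ an abelian variety over $F=k$ or $K$. Then
\begin{align}
\rk\bigl(\hat A(F(Z))/\hat A(F)\bigr)&=\rk\Hom_F(A,P_Z),\label{alb}\\
\rk\Pic(Z)&=\rk P_Z(F)+\rk\NS(Z/F).\label{pic}
\end{align}
\end{lemma}

\begin{proof}
There are exact sequences of discrete Galois modules
\begin{gather*}
0\to\hat A(\ov F)\to\hat A(\ov F(Z))\to\Hom_{\ov F}(A,P_Z)\to0,\\
0\to P_Z(\ov F)\to\Pic(Z_{\ov F})\to\NS(Z_{\ov F})\to0.
\end{gather*}
The second defines $\NS$. The first is the universal property of the Albanese
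variety $\hat P_Z$ (see \cite[Chapters II and VI]{La}): over $\ov F$, rational
maps from $Z$ to $\hat A$, up to translation, correspond to homomorphisms
$\hat P_Z\to\hat A$, hence by duality to homomorphisms $A\to P_Z$. Take Galois
invariants. The sequences stay exact up to torsion, because Galois cohomology in
degree one is torsion. Finally, $\Pic(Z)$ injects into the invariants of
$\Pic(Z_{\ov F})$, and the cokernel embeds in the Brauer group of $F$, which is
torsion.
\end{proof}

\begin{proposition}\label{isog}
The abelian varieties $P_\cX$ and $P_\cY\times B$ are isogenous over $k$.
\end{proposition}

\begin{proof}
Let $A$ be a simple abelian variety over $k$, and take $G=\hat A$ in
\eqref{tower}. The ranks of the three terms are given by \eqref{alb}, applied to
$\cY/k$, $\cX/k$ and $X/K$. In view of \eqref{trace}, we get
\[
\rk\Hom_k(A,P_\cX)=\rk\Hom_k(A,P_\cY)+\rk\Hom_k(A,B).
\]
By Poincar\'e's reducibility theorem, any abelian variety $P/k$ is isogenous to
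a product of simple ones, and $A$ occurs in that product
$\rk\Hom_k(A,P)/\rk\End_k(A)$ times. So $P_\cX$ and $P_\cY\times B$ have the same
simple factors with the same multiplicities.
\end{proof}

Fix a dense open subset $U\subset\cY$ above which $f$ is smooth with
geometrically connected fibres. It exists because $X$ is nice. Put
\[
V:=f^{-1}(U),\qquad\Delta:=\cY\setminus U,\qquad\cD:=\cX\setminus V.
\]
Let $c(\Delta)$ and $c(\cD)$ be the numbers of prime divisors of the $k$-schemes
$\cY$ and $\cX$ contained in $\Delta$ and $\cD$ respectively.

\begin{proposition}\label{euler}
We have $\rk\Pic(\cY)-\rk\Pic(\cX)+\rk\Pic(X)=c(\Delta)-c(\cD)$.
\end{proposition}

\begin{proof}
Pull-back and restriction to the generic fibre define a complex
\begin{equation}\label{div}
0\to\Div(\cY)\to\Div(\cX)\to\Div(X)\to0.
\end{equation}
We compute its homology in two ways.

On a nice variety, only the constants have zero divisor. So the subcomplex of
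principal divisors is \eqref{tower} for $G=\Gm$, and it is exact. Hence
\eqref{div} has the same homology as its quotient
\begin{equation}\label{c1}
0\to\Pic(\cY)\to\Pic(\cX)\to\Pic(X)\to0.
\end{equation}

Next, the divisors supported on $\Delta$ and on $\cD$ form a subcomplex
\begin{equation}\label{c2}
0\to\Z^{c(\Delta)}\to\Z^{c(\cD)}\to0\to0,
\end{equation}
with quotient $0\to\Div(U)\to\Div(V)\to\Div(X)\to0$. This quotient is exact.
Indeed, the prime divisors of $V$ that dominate $U$ correspond bijectively to
those of $X$. Since $V\to U$ is smooth with geometrically irreducible fibres, the
pull-back of a prime divisor of $U$ is reduced and irreducible. Every prime
divisor of $V$ that does not dominate $U$ lies in such a pull-back, so it is
equal to exactly one of them.

Thus \eqref{c1} and \eqref{c2} have the same homology, and therefore the same
alternating sum of ranks.
\end{proof}

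\begin{corollary}\label{geom}
We have $a_\p(\cX)=a_\p(\cY)+a_\p(B)$ for almost all $\p$, and
\[
r_f-r_\cX+r_\cY=c(\Delta)-c(\cD).
\]
\end{corollary}

\begin{proof}
For a nice $k$-variety $Z$, the Kummer sequence identifies $H^1(Z)(1)$ with the
rational Tate module of $P_Z$. Also $P_B=\hat B$ is isogenous to $B$. So the
first identity follows from Proposition~\ref{isog}. That proposition also gives
\[
\rk P_\cX(k)-\rk P_\cY(k)=\rk B(k)=\rk\tau B(k).
\]
Substituting \eqref{pic} in Proposition~\ref{euler} now yields the second
identity.
\end{proof}

\section{Counting points over finite fields}

Besides the Lefschetz trace formula and Poincar\'e duality
\cite[Chapter VI]{Mi}, we use three standard results, all of which also underlie
\cite{HPW}.

\begin{enumerate}
\item[(W1)] For a projective scheme over $\F_q$, the eigenvalues of Frobenius on
$H^i$ have modulus at most $q^{i/2}$, with equality if the scheme is smooth
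(Deligne \cite[1.6]{D1}, \cite[3.3.4]{D2}).
\item[(W2)] The fibres of a projective morphism between schemes of finite type
over $\Z[1/\ell]$ have bounded Betti numbers (constructibility and proper base
change, \cite[VI, \S2]{Mi}).
\item[(W3)] Let $W$ be of finite type over the ring of integers of a number
field, with generic fibre of dimension at most $e$. Then $\#W(\F_\p)=O(q_\p^e)$.
If the generic fibre is geometrically irreducible of dimension $e$, then
$\#W(\F_\p)=q_\p^e+O(q_\p^{e-1/2})$ (Lang--Weil \cite{LW}).
\end{enumerate}

Enlarge $R$ so that it contains the primes above $\ell$ and the exceptions in
Corollary~\ref{geom}, and so that $f$ and $U$ spread out over the ring of
$R$-integers. We may assume that the models of $\cX$ and $\cY$ are smooth and
projective with nice fibres, and that the fibres of $f$ above the model of $U$
are nice of dimension $d$. The models of $V$, $\Delta$ and $\cD$ are defined by
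the same formulas as before, and models keep the names of their generic fibres.

In this section we write $q=q_\p$ and $|W|=\#W(\F_\p)$, and we put
\[
\theta(Z):=-a_\p(Z)+b_\p(Z)/q.
\]

\begin{lemma}\label{lef}
If $Z$ is a nice variety of dimension $e\ge0$ over $\F_\p$, then
\[
q^{1-e}|Z|=q+\theta(Z)+O(q^{-1/2}).
\]
The sum of the Betti numbers of $Z$ may be taken as the implied constant.
\end{lemma}

\begin{proof}
Let $t_i$ be the trace of Frobenius on $H^i(Z)$. As $\alpha$ runs through the
eigenvalues on $H^i$, those on $H^{2e-i}$ are $q^e/\alpha=q^{e-i}\ov\alpha$, by
duality and (W1). The trace formula becomes
$|Z|=\sum_i(-1)^iq^{e-i}\,\ov{t_i}$. Complex conjugation gives
$q^{1-e}|Z|=\sum_i(-1)^iq^{1-i}t_i$. The terms with $i\le2$ add up to
$q+\theta(Z)$, and (W1) bounds the others.
\end{proof}

\begin{proposition}\label{count}
With an implied constant independent of $\p$,
\[
-\fA_\p^*+\frac{\fB_\p-b_\p(\cX)+b_\p(\cY)}{q}
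=q^{1-m}|\Delta|-q^{1-n}|\cD|+O(q^{-1/2}).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lef} to the $O(q^m)$ fibres above $U(\F_\p)$, add the results
and divide by $q^m$. The errors are uniform by (W2), so
\[
q^{1-n}|V|=q^{1-m}|U|+q^{-m}\sum_{y\in U(\F_\p)}\theta(\cX_y)+O(q^{-1/2}).
\]
The sum may be extended to all $y\in\cY(\F_\p)$. This adds $O(q^{m-1})$ terms by
(W3), and each is $O(q^{1/2})$ by (W1) and (W2). Therefore
\[
q^{1-n}\bigl(|\cX|-|\cD|\bigr)
=q^{1-m}\bigl(|\cY|-|\Delta|\bigr)-\fA_\p+\fB_\p/q+O(q^{-1/2}).
\]
Lemma~\ref{lef} for $\cX$ and $\cY$ turns this into
\[
-\fA_\p+\fB_\p/q-\theta(\cX)+\theta(\cY)
=q^{1-m}|\Delta|-q^{1-n}|\cD|+O(q^{-1/2}).
\]
This is the assertion, since $a_\p(\cX)-a_\p(\cY)=a_\p(B)$ by
Corollary~\ref{geom}.
\end{proof}

By (W1)--(W3), the numbers $\fB_\p$, $b_\p(\cX)$ and $b_\p(\cY)$ are $O(q)$, and
the right side in Proposition~\ref{count} is bounded. Hence $\fA^*_\p=O(1)$, and
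the series $M_f$, $T_\cX$ and $T_\cY$ converge absolutely for $\Re(s)>1$.

\section{Residue computations}

Here is the unconditional statement behind Theorem~\ref{main}.

\begin{theorem}\label{res}
For every fibration $f:\cX\to\cY$ over a number field, the function
\[
\Phi(s):=M_f(s)-T_\cX(s)+T_\cY(s)
\]
continues meromorphically to $\Re(s)>1/2$. On $\Re(s)\ge1$ it is holomorphic,
apart from at most a simple pole at $s=1$. Its residue there is
\[
\rk\frac{P_X(K)}{\tau B(k)}+\rk\NS(X/K)-\rk\NS(\cX/k)+\rk\NS(\cY/k).
\]
\end{theorem}

The only analytic input is classical. The zeta function $\zeta_{k'}$ of a number
field $k'$ is meromorphic on $\C$, its only pole is a simple one at $s=1$, and it
has no zero on $\Re(s)\ge1$ (see \cite[Chapters XIII and XV]{ANT}).

Write $g\approx h$ when $g-h$ extends holomorphically to $\Re(s)>1/2$. For an
integral $k$-variety $C$, let $k_C$ be the algebraic closure of $k$ in the
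function field of $C$.

\begin{lemma}\label{pnt}
Let $W$ be a reduced $k$-scheme of finite type and of dimension at most $e$, with
a model over the $R$-integers. Then
\[
\sum_\p\frac{\#W(\F_\p)}{q_\p^{e}}\,\frac{\log q_\p}{q_\p^s}
\approx-\sum_C\frac{\zeta_{k_C}'}{\zeta_{k_C}}(s),
\]
where $C$ runs through the irreducible components of $W$ of dimension $e$.
\end{lemma}

\begin{proof}
By (W3), we may remove from $W$ any closed subset of dimension less than $e$.
Both sides are additive in disjoint unions. So we may assume that $W$ is smooth
and irreducible of dimension $e$. Since $W$ is normal, the elements of $k':=k_W$
are regular functions on it, and they make $W$ a geometrically irreducible
$k'$-variety. After enlarging $R$, its model is a scheme over $\cO_{k'}$.

Each point of $W(\F_\p)$ then lies above exactly one prime $\fP\mid\p$ of $k'$,
and this prime has $q_\fP=q_\p$. By (W3) over $k'$, each such prime accounts for
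$q_\p^e+O(q_\p^{e-1/2})$ points. The left side is therefore
\[
\approx\sum_\p\ \sum_{\fP\mid\p,\ q_\fP=q_\p}\frac{\log q_\fP}{q_\fP^s}
\approx\sum_\fP\sum_{j\ge1}\frac{\log q_\fP}{q_\fP^{js}}
=-\frac{\zeta_{k'}'}{\zeta_{k'}}(s).
\]
The terms added in the second step either come from the finitely many primes
above $R$ or have $q_\fP^j\ge q_\p^2$, so their sum converges absolutely for
$\Re(s)>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res}]
Multiply the estimate of Proposition~\ref{count} by $q_\p^{-s}\log q_\p$ and sum
over $\p$. The error terms give a function holomorphic for $\Re(s)>1/2$. Apply
Lemma~\ref{pnt} to $\Delta$ with $e=m-1$, and to $\cD$ with $e=n-1$. The result
is
\begin{equation}\label{final}
\Phi(s)\approx\sum_{C\subset\cD}\frac{\zeta_{k_C}'}{\zeta_{k_C}}(s)
-\sum_{C\subset\Delta}\frac{\zeta_{k_C}'}{\zeta_{k_C}}(s),
\end{equation}
where $C$ runs through prime divisors of $\cX$ in the first sum and of $\cY$ in
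the second. Each $\zeta'/\zeta$ is meromorphic, and its only pole on
$\Re(s)\ge1$ is a simple pole at $s=1$ with residue $-1$. This gives the
continuation of $\Phi$ and the residue $c(\Delta)-c(\cD)$, which equals
$r_f-r_\cX+r_\cY$ by Corollary~\ref{geom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put
\[
\delta_Z(s):=T_Z(s)-\frac{r_Z}{s-1},\qquad
\delta_f(s):=M_f(s)-\frac{r_f}{s-1}.
\]
Let $\mathcal N$ be the vector space of holomorphic functions on $\Re(s)>1$ that
have residue $0$ at $s=1$, in the sense chosen in Remark~\ref{conv}. Assertions
(1), (2) and (3) say respectively that $\delta_\cX$, $\delta_\cY$ and $\delta_f$
belong to $\mathcal N$. By Theorem~\ref{res}, the function
$\delta_f-\delta_\cX+\delta_\cY$ is holomorphic at $s=1$, so it belongs to
$\mathcal N$. If two of the three functions lie in $\mathcal N$, so does the
third.
\end{proof}

\begin{remark}\label{prod}
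In \cite[Remarque 1.1(2)]{HPW}, Conjecture T is also allowed to mean that
$(s-2)^{r_Z}L_2(Z/k,s)$ has a finite nonzero limit at $s=2$. This says that a
primitive of $\delta_Z$ has a finite limit at $s=1$. Read Conjecture
M$_{\mathrm{an}}$ as the same condition on $\delta_f$. The functions satisfying
this condition again form a vector space containing those holomorphic at $s=1$,
so the proof applies unchanged. Without meromorphic continuation, the existence
of a residue as a limit does not formally imply this condition. One convention
should therefore be used for all three assertions.
\end{remark}

\section{Illustrations}

\begin{example}
Suppose that $X$ is a curve, so that $P_X$ is its Jacobian and $\NS(X/K)$ has
rank one. We have $b_\p(\cX_y)=q_\p$ for $y\in U(\F_\p)$, so (W1)--(W3) give
$\fB_\p/q_\p=1+O(q_\p^{-1/2})$. By Lemma~\ref{pnt} for $W=\Spec k$, these terms
contribute $1$ to the residue of $M_f$. Hence Conjecture T for $\cX$ and $\cY$
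implies that $-\sum_\p\fA_\p^*\,q_\p^{-s}\log q_\p$ has residue
$\rk\bigl(P_X(K)/\tau B(k)\bigr)$ at $s=1$. This is the analytic Nagao formula of
\cite{RS,Wa,HP,HPW}.
\end{example}

\begin{example}
Let $k'$ be a finite extension of $k$, and let $y$ be a closed point of
$\cY=\mathbb P^1$ with residue field $k'$. Let $\cX$ be the blow-up of
$\mathbb P^1\times\mathbb P^1$ at $(y,0)$, fibred by the first projection. We can
take $\Delta=\{y\}$, and then $\cD$ is the union of two projective lines over
$k'$. Formula \eqref{final} reads $\Phi\approx\zeta_{k'}'/\zeta_{k'}$, in
agreement with $r_f-r_\cX+r_\cY=1-3+1=-1$. So the non-vanishing of $\zeta_{k'}$
on $\Re(s)=1$, which was used in \S4, is itself a special case of
Theorem~\ref{res}.
\end{example}

\begin{thebibliography}{HPW}

\bibitem[Ch]{Ch} W.-L. Chow, \emph{Abelian varieties over function fields},
Trans. Amer. Math. Soc. \textbf{78} (1955), 253--275.

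\bibitem[Co]{Co} B. Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the
Lang--N\'eron theorem}, Enseign. Math. (2) \textbf{52} (2006), 37--108.

\bibitem[D1]{D1} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES
\textbf{43} (1974), 273--307.

\bibitem[D2]{D2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES
\textbf{52} (1980), 137--252.

\bibitem[EKQ]{EKQ} V. Ertl, T. Keller and Y. Qin, \emph{Comparison of different
Tate conjectures}, arXiv:2012.01337.

\bibitem[HP]{HP} M. Hindry and A. Pacheco, \emph{Sur le rang des jacobiennes sur
un corps de fonctions}, Bull. Soc. Math. France \textbf{133} (2005), 275--295.

\bibitem[HPW]{HPW} M. Hindry, A. Pacheco and R. Wazir, \emph{Fibrations et
conjecture de Tate}, J. Number Theory \textbf{112} (2005), 345--368. Statement
numbers refer to arXiv:math/0311417.

\bibitem[Ka]{Ka} B. Kahn, \emph{D\'emonstration g\'eom\'etrique du th\'eor\`eme
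de Lang--N\'eron et formules de Shioda--Tate}, in Motives and Algebraic Cycles,
Fields Inst. Commun. \textbf{56}, Amer. Math. Soc., 2009. Earlier version:
arXiv:math/0703063.

\bibitem[L1]{La} S. Lang, \emph{Abelian Varieties}, Interscience, 1959.

\bibitem[L2]{ANT} S. Lang, \emph{Algebraic Number Theory}, 2nd ed., Springer,
1994.

\bibitem[LW]{LW} S. Lang and A. Weil, \emph{Number of points of varieties in
finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[Mi]{Mi} J. S. Milne, \emph{\'Etale Cohomology}, Princeton Univ. Press,
1980.

\bibitem[Na]{Na} K. Nagao, \emph{$\Q(T)$-rank of elliptic curves and certain
limit coming from the local points}, Manuscripta Math. \textbf{92} (1997),
13--32.

\bibitem[RS]{RS} M. Rosen and J. H. Silverman, \emph{On the rank of an elliptic
surface}, Invent. Math. \textbf{133} (1998), 43--67.

\bibitem[Se]{Se} J.-P. Serre, \emph{Zeta and $L$ functions}, in Arithmetical
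Algebraic Geometry (Purdue, 1963), Harper \& Row, 1965, 82--92.

\bibitem[Ta]{Ta} J. Tate, \emph{Algebraic cycles and poles of zeta functions},
in Arithmetical Algebraic Geometry (Purdue, 1963), Harper \& Row, 1965, 93--110.

\bibitem[Wa]{Wa} R. Wazir, \emph{Arithmetic on elliptic threefolds}, Compos.
Math. \textbf{140} (2004), 567--580.

\end{thebibliography}

\end{document}
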